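# The law of the iterated logarithm for fields of martingale differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the exact law of the iterated logarithm and an almost sure invariance principle for stationary ergodic fields of martingale differences $f\circ T_i$, $i\in\mathbb Z^d$. The constant is the growth rate of the operator norm of the array $(f\circ T_i)$. For sums over cubes only $f\in L^2$ is assumed. For sums over rectangles the condition is $f\in L^2\log^{d-1}L$, and it is optimal. The normalization cannot be lowered, even for bounded Bernoulli fields.

## Introduction

A stationary ergodic sequence of square integrable martingale differences satisfies the central limit theorem of Billingsley and Ibragimov. It also satisfies the law of the iterated logarithm (LIL), by Stout [Sto], and Strassen's almost sure invariance principle, cf. Berger [Be], Cuny [C]. For random fields the first of these results has been studied closely. Volný [V15] proved convergence to a normal law when one generator of the action is ergodic. Without this assumption the limit is a mixture of normal laws, cf. [V19], [V26], and Giraudo, Lesigne and Volný [GLV]. Here we deal with the other two results.

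Let $T_i$, $i\in\mathbb Z^d$, be a measure preserving action on a standard probability space $(\Omega,\mathcal A,\mu)$. We write $U_if=f\circ T_i$, and $e_1,\dots,e_d$ for the canonical basis of $\mathbb Z^d$. As in [V19], a *multiple filtration* consists of $d$ increasing sequences of $\sigma$-algebras $(\mathcal F^{(q)}_l)_{l\in\mathbb Z}$ with $T_{-i}\mathcal F^{(q)}_l=\mathcal F^{(q)}_{l+i_q}$. Put $E^{(q)}_l=E(\,\cdot\,|\mathcal F^{(q)}_l)$. A function $f\in L^2$ is a *martingale difference* if
$$E^{(q)}_0f=f,\qquad E^{(q)}_{-1}f=0,\qquad 1\le q\le d .$$
This includes the orthomartingale differences of [V15], which are defined by a completely commuting filtration. We do not require the operators $E^{(q)}_l$ to commute.

For $n\in\mathbb N^d$ let $[n]=\{i:0\le i_q<n_q,\ 1\le q\le d\}$, $|n|=n_1\cdots n_d$, and
$$S_nf=\sum_{i\in[n]}U_if,\qquad S^*_nf=\max_{k\le n}|S_kf|,\qquad b_n=\prod_{q=1}^d\sqrt{2n_q\,LL\,n_q},$$
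where $LL\,x=\log\log\max(x,e^e)$. By $n\to\infty$ we mean $\min_q n_q\to\infty$. In $[n]$ and in subscripts, an integer $n$ stands for $(n,\dots,n)$.

For iid fields the right normalization is $\sqrt{2d|n|LL|n|}$, by Wichura [Wi]. Jiang [J] worked at the same scale with a class of two parameter martingales. In general this scale is too small.

**Example.** Let $\xi_{a,i}$, $\xi'_{a,j}$ be independent random signs. Following Wang and Woodroofe [WW], consider the field $\sum_{a=1}^r\lambda_a\xi_{a,i}\xi'_{a,j}$ on $\mathbb Z^2$. Its partial sums are a bilinear form in two independent random walks. The LIL in $\mathbb R^r$ gives $\limsup S_n/b_n=\max_a|\lambda_a|$, while the variance is $\sum_a\lambda_a^2$. The same phenomenon is known for degenerate $U$-statistics of iid samples, cf. Dehling [D], Arcones and Giné [AG].

The closest earlier result is due to Giraudo [G]. For a completely commuting filtration and $f\in L^2\log^{2(d-1)}L$ he proved that $\sup_n|S_nf|/b_n$ belongs to $L^p$, $p<2$. He left open whether the exponent $2(d-1)$ is optimal, and the limit superior was not identified.

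We determine the limit superior and the functional cluster set for every ergodic action, under the optimal moment condition.

## Main results

Unless stated otherwise, $d\ge2$. For a square summable array $x=(x_i)$ with $d$ indices put
$$\|x\|_{op}=\sup\sum_i x_i\,u^1_{i_1}\cdots u^d_{i_d},$$
the supremum being over vectors $u^1,\dots,u^d$ of Euclidean norm at most 1. For $d=2$ this is the largest singular value. For any $f\in L^2$ let $X_nf=(U_if)_{i\in[n]}$ and
$$\Lambda(f)^2=\inf_{n\in\mathbb N^d}\frac{E\|X_nf\|_{op}^2}{|n|}=\lim_{n\to\infty}\frac{E\|X_nf\|_{op}^2}{|n|}.\tag{1}$$
To see the second equality, cut $[n]$ by a grid into translates of a fixed box and incomplete boxes along the boundary. By the Cauchy–Schwarz inequality, $\|x\|_{op}^2$ is at most the sum of the squared operator norms of the pieces. On the incomplete pieces use $\|\cdot\|_{op}\le\|\cdot\|_{\ell^2}$. It follows from (1) that $\Lambda$ is a seminorm, $\Lambda(f)\le\|f\|_2$, and $\Lambda(f)$ depends only on the law of the field.

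We treat two cases together.

- **(C) Cubes:** $\mathcal N=\{(n,\dots,n):n\ge1\}$, $\ \Phi(x)=x$, $\ \kappa=d^{-d/2}$.
- **(R) Rectangles:** $\mathcal N=\mathbb N^d$, $\ \Phi(x)=x\log^{d-1}(e+x)$, $\ \kappa=1$.

We write $\|\psi\|_\Phi=\inf\{t>0:E\Phi(|\psi|/t)\le1\}$.

**Theorem 1.** *Let the action be ergodic and let $f$ be a martingale difference with $E\Phi(f^2)<\infty$. Then almost surely*
$$\limsup_{n\to\infty,\ n\in\mathcal N}\frac{S_nf}{b_n}=\kappa\Lambda(f),$$
*and the limit points of $S_nf/b_n$ form the interval $[-\kappa\Lambda(f),\kappa\Lambda(f)]$. Moreover, for $1<p<2$,*
$$\Big\|\sup_{n\in\mathcal N}S_n^*f/b_n\Big\|_p\le C_{p,d}\,\|f^2\|_\Phi^{1/2}.\tag{2}$$

For $d=1$ formula (1) gives $\Lambda(f)=\|f\|_2$, which is Stout's constant.

**Theorem 2.** *Under the same assumptions there is $\lambda\in\ell^2(\mathbb N^d)$ with $\|\lambda\|_{op}=\Lambda(f)$ such that the following holds as $n\to\infty$ in $\mathcal N$.*

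(i) *On an enlarged probability space there are independent standard Brownian motions $B^q_a$, $1\le q\le d$, $a\ge1$, such that*
$$\max_{k\le n}\Big|S_kf-\sum_{a\in\mathbb N^d}\lambda_aB^1_{a_1}(k_1)\cdots B^d_{a_d}(k_d)\Big|=o(b_n)\quad\text{a.s.}$$

(ii) *Let $\mathcal K$ be the uniform closure of the set of functions*
$$t\mapsto\sum_a\lambda_a\,x^1_{a_1}(t_1)\cdots x^d_{a_d}(t_d),\qquad t\in[0,1]^d,$$
*where the $x^q_a$ are absolutely continuous, vanish at $0$, and the numbers $J_q=\sum_a\int_0^1(\dot x^q_a)^2$ satisfy $\sum_qJ_q\le1$ in case* (C), *$\max_qJ_q\le1$ in case* (R). *Then $\mathcal K$ is compact. Almost surely, the uniform distance from $t\mapsto S_{(\lfloor n_1t_1\rfloor,\dots,\lfloor n_dt_d\rfloor)}f/b_n$ to $\mathcal K$ tends to $0$, and every element of $\mathcal K$ is a limit point of these functions.*

**Theorem 3.** (i) *Let $\Psi\ge0$ be nondecreasing with $\Psi(x)=o(x^2\log^{d-1}x)$ as $x\to\infty$. There are an ergodic action and a martingale difference $f$ for a completely commuting filtration such that $E\Psi(|f|)<\infty$ and, over rectangles, $\limsup|S_nf|/b_n=\infty$ a.s.*

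(ii) *Let $0<\delta_n\to0$. There are a Bernoulli action and a bounded martingale difference $f$ for its natural filtration such that, over cubes, $\limsup|S_nf|/(\delta_nb_n)=\infty$ a.s.*

*Remark 1.* Under the hypothesis of [V15] we have $\Lambda(f)=0$. Indeed, let $T_{e_1}$ be ergodic and view $X_nf$ as a matrix $X$ with rows indexed by $i_1$. As $n_1\to\infty$, $X^{\top}X/n_1\to\|f\|_2^2\,\mathrm{Id}$ in $L^1$. Hence $\Lambda(f)^2\le\|f\|_2^2/(n_2\cdots n_d)$ for all $n_2,\dots,n_d$.

Theorem 1 then gives $S_nf=o(b_n)$, and by Theorem 3(ii) no better rate holds in general. In particular, a bounded Bernoulli field of martingale differences satisfies the central limit theorem with a normal limit, but it need not satisfy the LIL at Wichura's scale.

The results extend to fields satisfying Hannan's condition, cf. [VW]. For a completely commuting filtration put $P_i=\prod_q(E^{(q)}_{i_q}-E^{(q)}_{i_q-1})$.

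**Corollary.** *Let the action be ergodic and the filtration completely commuting. If $f=\sum_iP_if$ and $\sum_i\|(P_if)^2\|_\Phi^{1/2}<\infty$, then $\tilde f=\sum_iU_{-i}P_if$ is a martingale difference and $S^*_n(f-\tilde f)=o(b_n)$ a.s. as $n\to\infty$ in $\mathcal N$. Thus the almost sure statements of Theorems 1 and 2 hold for $f$, with the constant $\Lambda(\tilde f)$.*

The proof of Theorems 1 and 2 has two parts. First we show that a martingale difference with small $\Lambda$ is negligible at the scale $b_n$. Then we show that, in an extension of the system, $f$ is $\Lambda$-close to a finite sum of products as in the Example.

### The upper bound

In this part $d\ge1$ and ergodicity is not used. Fix $1<p<2$. Constants $C$ depend only on $d$, $p$ and their subscripts. For any function $f$ put
$$\rho(f)=\Big\|\limsup_{n\to\infty,\ n\in\mathcal N}S^*_nf/b_n\Big\|_p .$$
Then $\rho$ is subadditive and $\rho(U_if)=\rho(f)$.

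**Proposition 4.** *Let $f$ be a martingale difference with $E\Phi(f^2)<\infty$. Then* (2) *holds, and for every $\epsilon>0$*
$$\rho(f)\le\epsilon\|f\|_2+C_\epsilon\Lambda(f).\tag{3}$$

The function $\Phi$ is convex, and $\Phi(tx)\le t^d\Phi(x)$ for $t\ge1$. Hence $E\Phi(|\psi|)\le\delta$ implies $\|\psi\|_\Phi\le\max(\delta,\delta^{1/d})$. We recall two classical results.

The first is the ergodic theorem of Wiener in case (C), and of Dunford, Zygmund and Fava in case (R), cf. [K, Chapter 6], [F]. For any $\mathbb Z^d$ action and $\psi\ge0$ with $E\Phi(\psi)<\infty$, the averages $S_n\psi/|n|$ converge a.s. as $n\to\infty$ in $\mathcal N$, to a function with integral $E\psi$. Moreover $\mu(\sup_{\mathcal N}S_n\psi/|n|>t)\le CE\Phi(\psi/t)$. By convexity this is at most $C\|\psi\|_\Phi/t$ when $t\ge\|\psi\|_\Phi$, so
$$\Big\|\sup_{n\in\mathcal N}S_n\psi/|n|\Big\|_{p/2}\le C\|\psi\|_\Phi.\tag{4}$$

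The second is the Burkholder–Davis–Gundy inequality for the convex function $\Phi(x^2)$, cf. [Bu]. With Jensen's inequality it gives, for identically distributed martingale differences $\xi_0,\dots,\xi_{n-1}$,
$$E\Phi\Big(\frac1n\max_{k\le n}\Big(\sum_{j<k}\xi_j\Big)^2\Big)\le CE\Phi\Big(\frac1n\sum_{j<n}\xi_j^2\Big)\le CE\Phi(\xi_0^2).\tag{5}$$

For $0<\eta\le1$ the function $e^{x-\eta x^2}$ has a bounded second derivative. So there is $c_\eta\ge1$ with
$$e^{x-\eta x^2}\le1+x+c_\eta x^2,\qquad x\in\mathbb R.\tag{6}$$
The next lemma combines an exponential bound involving both quadratic variations, as in Bercu and Touati [BT], with Burkholder's good-$\lambda$ method [Bu]. Its conclusion is a pointwise inequality, so it can be iterated over the coordinates.

**Lemma 5.** *Let $\xi_0,\dots,\xi_{n-1}$ be identically distributed martingale differences for a filtration $(\mathcal G_j)$, with $E\Phi(\xi_0^2)<\infty$. For $K>0$ and $0<\eta\le1$,*
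$$\frac1n\Big(\sum_{j<n}\xi_j\Big)^2\le\frac Kn\sum_{j<n}\Big(\eta\,\xi_j^2+c_\eta E(\xi_j^2|\mathcal G_{j-1})\Big)+R,$$
*where $R\ge0$ and $\|R\|_\Phi\le C_\eta e^{-K/(144d)}\|\xi_0^2\|_\Phi$.*

*Proof.* We may assume $\|\xi_0^2\|_\Phi=1$. Put
$$M_k=\frac1{\sqrt n}\sum_{j<k}\xi_j,\qquad V_k=\frac1n\sum_{j<k}\Big(\eta\,\xi_j^2+c_\eta E(\xi_j^2|\mathcal G_{j-1})\Big),$$
$M^*=\max_{k\le n}|M_k|$, and $R=M_n^2\,1_{\{M_n^2>KV_n\}}$. By (6), $\exp(tM_k-t^2V_k)$ is a supermartingale for every real $t$.

Let $x>0$, $0<v\le\eta x^2$, and let $\tau$ be the first $k$ with $|M_k|>x$. On $\{V_n\le v\}$ all jumps of $M$ are at most $x$ in absolute value. If also $|M_n|>3x$, then $\tau\le n$ and $|M_n-M_\tau|>x$. Starting the supermartingale at time $\tau$, with $t=\pm x/(2v)$, we get
$$\mu(|M_n|>3x,\ V_n\le v)\le2e^{-x^2/(4v)}\mu(M^*>x).$$

Suppose $K\ge36/\eta$. If $R>0$ and $3x<|M_n|\le6x$, then $V_n\le v$ with $v=36x^2/K\le\eta x^2$. Summing over $x=2^l$, $l\in\mathbb Z$, and using $\Phi(y/4)\le\Phi(y)/4$, we obtain
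$$E\Phi(R)\le2e^{-K/144}\,E\sum_{l:\,2^l<M^*}\Phi(36\cdot4^l)\le Ce^{-K/144}E\Phi(M^{*2}).$$
For $K<36/\eta$ the same bound holds with a constant $C_\eta$, because $R\le M^{*2}$. By (5), $E\Phi(R)\le C_\eta e^{-K/144}$, and the lemma follows. ∎

*Proof of Proposition 4.* As in [G], we work in one direction at a time and first consider dyadic rectangles.

*Step 1. Blocks.* Let $m$ be a power of 2. For $y\in\mathbb R^{[m]}$ and $0\le q\le d$ define the seminorms
$$H_q(y)=\sup_{u^1,\dots,u^q}\Big|\sum_{i\in[m]}y_i\,u^1_{i_1}\cdots u^q_{i_q}\Big|,\qquad H=\max_{0\le q\le d}H_q,$$
where the $u^r$ are unit vectors. Thus $H_0(y)=|\sum_i y_i|$ and $H_d(y)=\|y\|_{op}$.

Let $Y=m^{-d/2}X_mf$. We have $H_q(y)^2\le\sum_{i_1,\dots,i_q}\big(\sum_{i_{q+1},\dots,i_d}y_i\big)^2$, and the $U_if$ are orthogonal. Therefore
$$EH(Y)^2\le(d+1)\|f\|_2^2.\tag{7}$$

Let $n=(m2^{s_1},\dots,m2^{s_d})$ with integers $s_q\ge0$. Put
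$$A_q=2^{-s_q}\sum_{0\le j<2^{s_q}}U_{jme_q},\qquad Q_q=\mathrm{Id}+E^{(q)}_{-1},\qquad \ell_q=\log(s_q+3).$$
The operators $A_q$, $Q_q$ are positive, and $Q_q$ commutes with $A_r$ for $r\ne q$. Define random elements of $\mathbb R^{[m]}$ by
$$Z_d=Y,\qquad Z_{q-1}=2^{s_q/2}A_qZ_q .$$
Then $H_0(Z_0)=|S_nf|/\sqrt{|n|}$, and $Z_q$ does not depend on $s_1,\dots,s_q$.

The coordinate $i$ of $Z_q$ is a linear combination of functions $U_jf$ with $j_q=i_q$. So for every linear form $\phi$ the variables $\xi_j=U_{jme_q}\phi(Z_q)$ are stationary martingale differences for $\mathcal G_j=\mathcal F^{(q)}_{jm+m-1}$. Applying (5) successively to the coordinates of $Z_d,\dots,Z_{q+1}$, we get
$$\|H(Z_q)^2\|_\Phi\le C_m\|f^2\|_\Phi.\tag{8}$$

*Step 2. One direction.* Fix $q\ge1$ and unit vectors $u^1,\dots,u^{q-1}$. Let $\phi(y)=\sum_iy_iu^1_{i_1}\cdots u^{q-1}_{i_{q-1}}$, and write $\phi=\sum_{t=0}^{m-1}\phi_t$, where $\phi_t$ collects the terms with $i_q=t$.

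The variables $\phi_t(Z_q)$ are martingale differences for $(\mathcal F^{(q)}_t)_t$. Optimizing over $u^q$ shows that $\sum_t\phi_t^2\le H_q^2$. Hence
$$E^{(q)}_{-1}\phi(Z_q)^2=E^{(q)}_{-1}\sum_t\phi_t(Z_q)^2\le E^{(q)}_{-1}H_q(Z_q)^2.\tag{9}$$
We also have $|\phi|\le H$.

By compactness of the unit sphere of $\mathbb R^{[m]}/\ker H_{q-1}$, there is a finite family of such forms, depending only on $m,d,q$, with $H_{q-1}^2\le2\max\phi^2$. Apply Lemma 5 to each of them with $K=144d(d+1)\ell_q$, and add the remainders. By (9),
$$H_{q-1}(Z_{q-1})^2\le C\ell_qA_qQ_q\big(c_\eta H_q(Z_q)^2+\eta H(Z_q)^2\big)+R'.\tag{10}$$
Next take finitely many forms with $|\phi|\le H$ and $H^2\le2\max\phi^2$, and use the lemma with $\eta=1$. This gives
$$H(Z_{q-1})^2\le C\ell_qA_qQ_qH(Z_q)^2+R''.\tag{11}$$
The constant $C$ in (10) and (11) depends only on $d$. The number of forms enters only the remainders.

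Fix $0<\epsilon\le1$. Put $\alpha_0=1$, and for $q\ge1$ put $\eta_q=\epsilon/\alpha_{q-1}$ and $\alpha_q=c_{\eta_q}\alpha_{q-1}$. These numbers do not depend on $m$. Let
$$G_q=\alpha_qH_q^2+q\epsilon H^2.$$
From (10) with $\eta=\eta_q$, (11) and (8) we obtain
$$G_{q-1}(Z_{q-1})\le C\ell_qA_qQ_qG_q(Z_q)+R_q,\qquad\|R_q\|_\Phi\le\frac{C_{m,\epsilon}\|f^2\|_\Phi}{(s_q+3)^{d+1}},\tag{12}$$
where $R_q\ge0$ does not depend on $s_1,\dots,s_{q-1}$.

*Step 3. Iteration.* We have $\ell_q\ge1$ and $|n|\ell_1\cdots\ell_d\le Cb_n^2$. Put $\psi=Q_1\cdots Q_dG_d(Y)$. Iterating (12) gives
$$\frac{(S_nf)^2}{b_n^2}\le CA_1\cdots A_d\psi+C\sum_{q=1}^dA_1\cdots A_{q-1}Q_1\cdots Q_{q-1}R_q.\tag{13}$$
We use (13) when $s_1\ge\dots\ge s_d$. The other orderings are covered by permuting the coordinates.

Let $\Delta_l$ be the supremum of the last sum in (13) over $n\in\mathcal N$ with $s_1\ge\dots\ge s_d\ge l$. We claim that
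$$\|\Delta_l\|_{p/2}\le C_{m,\epsilon}\|f^2\|_\Phi/(l+1).\tag{14}$$
In case (C) all $s_q$ are equal, and it suffices to add the $L^1$ norms. In case (R) put
$$r_q=\sum_{s_q\ge\dots\ge s_d\ge l}Q_1\cdots Q_{q-1}R_q .$$
For a given $s_q$ this sum has at most $(s_q+1)^{d-1}$ terms. By (12), $\|r_q\|_\Phi\le C_{m,\epsilon}\|f^2\|_\Phi/(l+1)$. Now (14) follows from (4), applied to $r_q$ and the action $(T_{mi})_i$. In particular $\Delta_l\downarrow0$ a.s.

Let $W_N$ be the supremum of $|S_nf|/b_n$ over those $n\in\mathcal N$ whose coordinates are powers of 2 not smaller than $N$. Let $W_\infty=\lim_NW_N$. Taking $m=\epsilon=1$ in (13) and using (4) and (14), we get
$$\|W_1\|_p\le C\|f^2\|_\Phi^{1/2}.\tag{15}$$
For general $m$ and $\epsilon$, the ergodic theorem for $\psi$ and the action $(T_{mi})_i$, together with (7), gives
$$EW_\infty^2\le C\,EG_d(Y)\le C\big(\alpha_d\,m^{-d}E\|X_mf\|^2_{op}+\epsilon\|f\|_2^2\big).$$
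The left side does not depend on $m$. Letting $m\to\infty$ and using (1),
$$EW_\infty^2\le C\big(\alpha_d\Lambda(f)^2+\epsilon\|f\|_2^2\big).\tag{16}$$

*Step 4. All indices.* Let $k\le n\in\mathcal N$, and let $n'_q$ be the power of 2 in $[n_q,2n_q)$. Then $n'\in\mathcal N$, $b_{n'}\le Cb_n$, and
$$S_kf=E^{(1)}_{k_1-1}\cdots E^{(d)}_{k_d-1}S_{n'}f.$$
Put $D_q\varphi=\sup_lE^{(q)}_l\varphi$. It follows that $S^*_nf/b_n\le CD_1\cdots D_dW_N$ whenever $\min_q n_q\ge N$. By Doob's inequality the right side has $L^p$ norm at most $C\|W_N\|_p$.

With $N=1$, (15) gives (2). Letting $N\to\infty$, dominated convergence gives $\rho(f)\le C\|W_\infty\|_p$. Then (16) yields (3), after renaming $\epsilon$. ∎

### The product part of a martingale difference

For an ergodic action let $\mathcal I_q$ be the $\sigma$-algebra of $T_{e_q}$-invariant sets, and put
$$\mathcal J_q=\bigcap_{r\ne q}\mathcal I_r,\qquad\mathcal J=\mathcal J_1\vee\dots\vee\mathcal J_d .$$
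This is the factor of product type of [GLV]. The transformation $T_{e_q}$ is ergodic on $\mathcal J_q$. For bounded $\mathcal J_q$-measurable functions $w_q$, the average of $w_1\cdots w_d$ over $[n]$ is a product of one dimensional averages. Passing to the limit shows that $\mathcal J_1,\dots,\mathcal J_d$ are independent.

The factor $\mathcal J$ may be too small for our purpose (see Remark 2), so we enlarge the system. The idea of improving a characteristic factor by passing to an extension is due to Austin, cf. [Au] and Host [H]. Functions and $\sigma$-algebras are lifted to extensions without change of notation, while $\mathcal I_q$, $\mathcal J_q$, $\mathcal J$ always refer to the extension under consideration.

**Lemma 6.** *Let the action be ergodic, $h\in L^2$ and $\Lambda(h)>0$. Then $E(h|\mathcal J)\ne0$ in some ergodic extension.*

*Proof.* Here $n$ is an integer. For $x\in\mathbb R^{[n]}$ let $\|x\|_\square$ be the maximum of $\sum_ix_iu^1_{i_1}\cdots u^d_{i_d}$ over $u^q\in[-1,1]^n$. It is attained at vectors of signs.

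Take Euclidean unit vectors $u^q$ and $t>0$. Let $F$ be the set of $i\in[n]$ such that $|u^q_{i_q}|>t/\sqrt n$ for some $q$. It has at most $dn^d/t^2$ points, and its complement is a product set. We use $\|x\|_\square$ on the complement and the Cauchy–Schwarz inequality on $F$. This gives
$$\frac{\|x\|_{op}}{n^{d/2}}\le t^d\,\frac{\|x\|_\square}{n^d}+\Big(\frac dt+\frac1{n^d}\sum_ix_i^2\,1_{\{x_i^2>t\}}\Big)^{1/2}.$$

Suppose that $n^{-d}E\|X_nh\|_\square\to0$. The squares of the variables $n^{-d}\|X_nh\|_\square$ are bounded by the uniformly integrable averages $n^{-d}S_n(h^2)$. So these variables tend to 0 in $L^2$. Then $\Lambda(h)^2\le d/t+E(h^21_{\{h^2>t\}})$ for all $t$, a contradiction. Hence $n^{-d}E\|X_nh\|_\square\ge\delta>0$ along a subsequence.

Let $\Sigma=(\{-1,1\}^{\mathbb Z})^d$, and let $\sigma_i$ shift the $q$-th sequence by $i_q$. Choose measurably $u(\omega)\in\Sigma$ whose coordinates $0,\dots,n-1$ attain $\|X_nh(\omega)\|_\square$. Let $\nu_n$ be the law of $(T_i\omega,\sigma_iu(\omega))$, where $\omega$ has law $\mu$ and $i$ is independent and uniform on $[n]$. Then $\nu_n$ has first marginal $\mu$. Each $T_{e_q}\times\sigma_{e_q}$ changes it by at most $2/n$ in total variation. Along the subsequence,
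$$\int h(\omega)\,u^1_0\cdots u^d_0\,d\nu_n\ge\delta.\tag{17}$$

The probability measures on $\Omega\times\Sigma$ with first marginal $\mu$ form a sequentially compact set, for convergence on functions $\varphi(\omega)\chi(u)$ with $\varphi\in L^1$ and $\chi$ continuous. A limit point of our subsequence is invariant and satisfies (17). Since $\mu$ is ergodic, almost all ergodic components of the limit have first marginal $\mu$. For one of these the integral in (17) is positive. In this extension $u^q_0$ is $\mathcal J_q$-measurable, which proves the lemma. ∎

For $\lambda\in\ell^2(\mathbb N^d)$ let $\lambda^{(r)}$ be its restriction to $\{1,\dots,r\}^d$, extended by zero.

**Proposition 7.** *Let the action be ergodic and let $f$ be a martingale difference. There are an ergodic extension with a multiple filtration and, for each $q$, an orthonormal sequence $(v^q_a)_a$ (possibly finite or empty) of bounded $\mathcal J_q$-measurable functions such that:*

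(i) *$E^{(q)}_0v^q_a=v^q_a$ and $E^{(q)}_{-1}v^q_a=0$;*

(ii) *$f$ and all products $v_a=v^1_{a_1}\cdots v^d_{a_d}$ are martingale differences;*

(iii) *with $\lambda_a=E(fv_a)$ ($\lambda_a=0$ if $v_a$ is not defined) and $g_r=\sum_a\lambda^{(r)}_av_a$, we have $\Lambda(f-g_r)\to0$ and $\Lambda(f)=\|\lambda\|_{op}$.*

*Proof.* Let $\beta$ be the supremum of $\|E(f|\mathcal J)\|_2$ over all ergodic extensions. Take a maximizing sequence of extensions and their relatively independent joining over $\Omega$. Almost every ergodic component of this joining is a common extension of all of them. So $\beta$ is attained, and we work in such an extension.

Put $g=E(f|\mathcal J)$ and $h=f-g$. If $\Lambda(h)>0$, then in the further extension given by Lemma 6 we would have
$$\|E(f|\mathcal J)\|_2^2=\|g\|_2^2+\|E(h|\mathcal J)\|_2^2>\beta^2 .$$
Hence $\Lambda(f-g)=0$.

Let $\varphi$ be bounded and $\mathcal F^{(q)}_{-1}$-measurable. The functions $U_{je_q}(f\varphi)$, $j\in\mathbb Z$, are orthogonal. By the mean ergodic theorem, $E(f\varphi|\mathcal I_q)=0$. Thus $E(f|\mathcal F^{(q)}_{-1}\vee\mathcal I_q)=0$. We replace $\mathcal F^{(q)}_l$ by $\mathcal F^{(q)}_l\vee\mathcal I_q$. This is again a multiple filtration, and $f$ is still a martingale difference.

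The next argument is adapted from [GLV]. The orthogonal projection $\Pi_q=E^{(q)}_0-E^{(q)}_{-1}$ commutes with $U_{e_r}$ for $r\ne q$, so it preserves $L^2(\mathcal J_q)$. For $r\ne q$ we have $\mathcal J_r\subset\mathcal I_q\subset\mathcal F^{(q)}_{-1}$. Hence, for bounded $\mathcal J_r$-measurable functions $w_r$,
$$\Pi_q(w_1\cdots w_d)=(\Pi_qw_q)\prod_{r\ne q}w_r.\tag{18}$$
So $\Pi_q$ preserves $L^2(\mathcal J)=\bigotimes_rL^2(\mathcal J_r)$. Being self-adjoint, it commutes with $E(\,\cdot\,|\mathcal J)$. Thus $\Pi_qg=g$ for all $q$, and (18) shows that $g\in\bigotimes_q\Pi_qL^2(\mathcal J_q)$.

Since $\Pi_q$ preserves boundedness, the space $\Pi_qL^2(\mathcal J_q)$ has an orthonormal basis $(v^q_a)_a$ of bounded functions. Then (i) holds, (ii) follows from (18), and $g=\sum_a\lambda_av_a$. In particular $\Lambda(f-g_r)\le\|g-g_r\|_2\to0$.

It remains to show that $\Lambda(g_r)=\|\lambda^{(r)}\|_{op}$. Let $V_q$ be the matrix with entries $n_q^{-1/2}U_{je_q}v^q_a$, $0\le j<n_q$, $a\le r$. Then
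$$\frac{\|X_ng_r\|_{op}}{\sqrt{|n|}}=\sup_{u^1,\dots,u^d}\sum_a\lambda_a^{(r)}\prod_q(V_q^{\top}u^q)_{a_q}.$$
The matrices $V_q^\top$ and $(V_q^{\top}V_q)^{1/2}$ map their unit balls onto the same ellipsoid. By Birkhoff's theorem $V_q^{\top}V_q\to\mathrm{Id}$ a.s. So the displayed quantity, which is bounded by $\|g_r\|_\infty$, tends a.s. to $\|\lambda^{(r)}\|_{op}$. By (1), $\Lambda(g_r)=\|\lambda^{(r)}\|_{op}$. Letting $r\to\infty$ completes the proof. ∎

### Proof of Theorems 1 and 2 and of the Corollary

Inequality (2) is part of Proposition 4. We work in the extension of Proposition 7. The function $g_r$ is bounded and is an orthogonal projection of $f$. So $f-g_r$ satisfies the assumptions of Proposition 4, and $\|f-g_r\|_2\le\|f\|_2$. In (3) let first $r\to\infty$ and then $\epsilon\to0$. We get
$$\lim_{r\to\infty}\rho(f-g_r)=0.\tag{19}$$

We use the following theorem of Berger and Cuny [C, Corollary 2.6]. A stationary ergodic sequence of square integrable martingale differences with values in a separable Hilbert space can be coupled with an iid Gaussian sequence of the same covariance, so that the $n$-th partial sums differ by $o(\sqrt{nLL\,n})$ a.s.

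Apply it, for each $q$, to the $\ell^2$-valued sequence $U_{je_q}(2^{-a}v^q_a)_a$, $j\ge0$. These $d$ sequences are independent, and we realize the $d$ couplings with independent auxiliary randomness. We obtain independent standard Brownian motions $B^q_a$ such that, whenever $v^q_a$ is defined,
$$\sum_{j<n}U_{je_q}v^q_a-B^q_a(n)=o(\sqrt{nLL\,n})\quad\text{a.s.}\tag{20}$$

The series in Theorem 2(i) converges in $L^2$ and equals $S_k\gamma$, where $\gamma=\sum_a\lambda_a\prod_qB^q_{a_q}(1)$. Here the $q$-th generator shifts the unit increments of $(B^q_a)_a$, extended to negative times. Define $\gamma_r$ in the same way from $\lambda^{(r)}$. Then $\gamma-\gamma_r$ is a martingale difference for the natural filtration. It lies in the $d$-th Wiener chaos, hence in $L^4$. By (3),
$$\rho(\gamma-\gamma_r)\le C\|\lambda-\lambda^{(r)}\|_{\ell^2}\to0.\tag{21}$$

Now
$$S_kg_r=\sum_a\lambda^{(r)}_a\prod_{q=1}^d\ \sum_{j<k_q}U_{je_q}v^q_{a_q}$$
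is a finite sum of products. Replace the factors one by one, using (20) and the LIL for Brownian motion. This gives $\max_{k\le n}|S_kg_r-S_k\gamma_r|=o(b_n)$ a.s. Therefore
$$\Big\|\limsup_n\ \max_{k\le n}|S_kf-S_k\gamma|/b_n\Big\|_p\le\rho(f-g_r)+\rho(\gamma-\gamma_r)$$
for every $r$. By (19) and (21), Theorem 2(i) follows.

Let $\mathcal K_r$ be defined like $\mathcal K$, from $\lambda^{(r)}$. Recall Strassen's theorem [Str] for a standard Brownian motion $B$ in a finite dimensional space. Almost surely, the functions $t\mapsto B(\lfloor nt\rfloor)/\sqrt{2nLL\,n}$ approach the compact set $\{x:x(0)=0,\ \int_0^1|\dot x|^2\le1\}$ and cluster at each of its points.

In case (C) we apply it once, in $\mathbb R^{rd}$. In case (R) the $n_q$ vary independently, and we apply it in $\mathbb R^r$ for each $q$. By continuity of the multilinear form, Theorem 2(ii) holds for $\gamma_r$ and the compact set $\mathcal K_r$.

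Since $\sum_ax^q_a(t)^2\le J_q\le1$, the Hausdorff distance between $\mathcal K_r$ and $\mathcal K$ is at most $\|\lambda-\lambda^{(r)}\|_{\ell^2}$. In particular $\mathcal K$ is compact. By (21), $\limsup_nS_n^*(\gamma-\gamma_r)/b_n\to0$ a.s. along a subsequence of $r$. So (ii) holds for $\gamma$ and $\mathcal K$, and by (i) it holds for $f$.

To get Theorem 1, evaluate at $t=(1,\dots,1)$. The vector $(x^q_a(1))_a$ has norm at most $\sqrt{J_q}$, with equality for linear paths. The maximum of $\prod_q\sqrt{J_q}$ under our constraint is $\kappa$. Hence the values of the elements of $\mathcal K$ at $(1,\dots,1)$ form the interval with endpoints $\pm\kappa\|\lambda\|_{op}=\pm\kappa\Lambda(f)$.

For the Corollary put $f_i=U_{-i}P_if$. These are martingale differences, and $\tilde f=\sum_if_i$ converges for the norm $\varphi\mapsto\|\varphi^2\|_\Phi^{1/2}$. We have $f-\tilde f=\sum_i(U_if_i-f_i)$. By (2), the tails of this series have arbitrarily small $\rho$. So it suffices to show that $\rho(U_if_i-f_i)=0$ for each $i$.

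Let $g_r$ be the approximants of $f_i$ from Proposition 7. A shift changes each one dimensional factor in $S_kg_r$ by a bounded amount, so $\rho(U_ig_r-g_r)=0$. Hence $\rho(U_if_i-f_i)\le2\rho(f_i-g_r)$, which tends to 0 by (19). ∎

### Proof of Theorem 3

We use Lévy's symmetrization argument. Let $f=\sum_jf_j$ converge a.s., where the fields $(U_if_j)_i$ are independent and each is symmetric in law. For any set of indices $n$ and any numbers $t_n$,
$$\mu(\exists n:|S_nf|>t_n)\ge\tfrac12\,\mu(\exists n,j:|S_nf_j|>t_n).\tag{22}$$
Indeed, split the event on the right according to the first such $j$. Changing the signs of all the other fields preserves the joint law and this part of the event. It replaces $f$ by $f'$ with $S_nf+S_nf'=2S_nf_j$.

**(i)** Replace $\Psi(x)$ by $\sup_{y\le x}\delta(y)y^2\log^{d-1}(e+y)$, with $\delta$ decreasing to 0 slowly enough. We may then assume that $\Psi(0)=0$, that $\Psi(tx)\le t^{d+1}\Psi(x)$ for $t\ge1$, and that $\Psi(x)\ge x^2\log^{d-2}(e+x)$ for $x\ge1$.

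Fix integers $N,r\ge1$. Let $(\varepsilon_l)_{l\in\mathbb Z}$ be iid signs, and let $\beta^1,\dots,\beta^r$ be stationary symmetric Markov chains on $\{0,1\}$, all independent. The chain $\beta^t$ changes state with probability $p_t$. Put
$$\xi^t_l=\varepsilon_l\beta^1_l\cdots\beta^t_l,\qquad 0\le t\le r .$$
This is an ergodic sequence of martingale differences with variance $2^{-t}$.

We choose the $p_t$ recursively. Given $p_1,\dots,p_t$, Stout's LIL provides $N_t\ge N_{t-1}$ (with $N_{-1}=N$) such that
$$\max_{N\le n\le N_t}\frac{(\sum_{0\le l<n}\xi^t_l)^2}{2nLL\,n}>2^{-t-1}$$
with probability at least $1/2$. We then set $p_{t+1}=1/(2rN_t)$.

Independently of $\xi^t$, the chains $\beta^{t+1},\dots,\beta^r$ all equal 1 on $[0,N_t)$ with probability at least $2^{t-r-1}$. On that event $\xi^r=\xi^t$ on $[0,N_t)$. Taking $u=r-t$, we see that
$$w=2^{r+1}\sup_{n\ge N}\frac{(\sum_{0\le l<n}\xi^r_l)^2}{2nLL\,n}$$
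satisfies $\mu(w>2^u)\ge2^{-u-2}$ for $u=0,\dots,r$. So $w$ stochastically dominates a variable equal to $2^u$ with probability $2^{-u-3}$, $0\le u\le r$, and to 0 otherwise. For $d$ independent copies,
$$\mu(w_1\cdots w_d\ge2^r)\ge\binom{r+d-1}{d-1}2^{-r-3d}=:\pi_r .$$

Take $d$ independent copies $\xi^{r,1},\dots,\xi^{r,d}$ of $\xi^r$, and let $T_{e_q}$ shift the $q$-th one. Put
$$\varphi=\theta\prod_q\xi^{r,q}_0,\qquad\theta=N2^{(r(d-1)+d)/2}.$$
Then $\sup_{\min n_q\ge N}|S_n\varphi|/b_n\ge N$ with probability at least $\pi_r$. For $N$ fixed and $r\to\infty$,
$$E\Psi(|\varphi|)=2^{-rd}\Psi(\theta)=o(2^{-r}r^{d-1})=o(\pi_r).$$

For each $N$ choose $r$ with $\lceil1/\pi_r\rceil E\Psi(|\varphi|)\le2^{-N}$, and take $\lceil1/\pi_r\rceil$ copies of this field. Let $f_1,f_2,\dots$ list the copies for all $N$, taken independent. Then $\sum_jE\Psi(|f_j|)\le1$. Consequently $\sum_j\|f_j\|_2^2\le1$ and $\sum_j\mu(f_j\ne0)\le1$.

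The underlying space is a product of $d$ mixing systems, with $T_{e_q}$ acting on the $q$-th. So the action is ergodic, the product of the natural filtrations is completely commuting, and $f=\sum_jf_j$ is a martingale difference. The number $\nu$ of nonzero $f_j$ has finite moments of all orders, and $|f|\le\nu\max_j|f_j|$. By independence,
$$E\Psi(|f|)\le\sum_jE\big(\nu^{d+1}\Psi(|f_j|)\big)\le E(1+\nu)^{d+1}<\infty.$$

By (22), for every $N$ we have $\sup_{\min n_q\ge N}|S_nf|/b_n>N/2$ with probability at least $(1-e^{-1})/2$. These events decrease, so the limit superior is infinite with positive probability.

Finally, $U_{e_q}S_nf=S_{n+e_q}f-S_{n'}f$, where $n'$ is $n$ with $n_q$ replaced by 1. Since $f\in L^2\log^{d-2}L$, Proposition 4 in dimension $d-1$ gives $S_{n'}f=o(b_n)$. So the limit superior is invariant, and it is infinite a.s.

**(ii)** Here $n$ is an integer. Enlarging $\delta_n$, we may assume that it is nonincreasing and at least $n^{-1/4}$. Let $u_i$, $\varepsilon_i$, $i\in\mathbb Z^d$, be independent, with $u_i$ uniform on $[0,1]$ and $\varepsilon_i$ a random sign.

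For $L\ge1$ let $c(i)$ be the point of $i+\{-L,\dots,-1\}^d$ at which $u$ is largest. Let $z^q(i)$ be $c(i)$ with its $q$-th coordinate replaced by $i_q$. Define $\varphi_L$ by
$$U_i\varphi_L=\prod_{q=1}^d\varepsilon_{z^q(i)} .$$
Then $\varphi_L$ depends only on sites $i\le0$. The point $c(0)$ and the factors $\varepsilon_{z^r(0)}$, $r\ne q$, are $\mathcal F^{(q)}_{-1}$-measurable. The remaining factor is a sign at a site whose $q$-th coordinate is 0. So $\varphi_L$ is a martingale difference.

For fixed $N'<L$, the function $c$ is constant on $[N']$ with probability at least $((L-N')/(L+N'))^d$, which tends to 1 as $L\to\infty$. On this event and conditionally on $(u_i)$, the process $(S_n\varphi_L)_{n\le N'}$ is a product of $d$ independent simple random walks. For such a product the limit superior in Theorem 1 is $\kappa=d^{-d/2}$. Given $N$, we can thus choose first $N'$ and then $L$ so that
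$$\mu\Big(\sup_{n\ge N}|S_n\varphi_L|/b_n>\kappa/2\Big)\ge1/2 .$$

Choose $N_j\ge j$ with $\delta_{N_j}\le4^{-j}$, and a corresponding $L_j$. Build the functions $\varphi_{L_j}$ from independent iid fields and put $f=\sum_{j\ge1}2^{-j}\varphi_{L_j}$. The joint action is Bernoulli, and $f$ is a martingale difference with $|f|\le1$. By (22),
$$\mu\Big(\sup_{n\ge j}\frac{|S_nf|}{\delta_nb_n}>2^{j-1}\kappa\Big)\ge\frac14\qquad\text{for all }j.$$
So the limit superior is infinite with probability at least $1/4$.

The variable $U_{e_q}S_nf-S_nf$ is a difference of two sums over faces of the cube. By Burkholder's inequality, used $d-1$ times, its $L^8$ norm is $O(n^{(d-1)/2})$. By the Borel–Cantelli lemma it is $o(n^{d/2-1/4})$ a.s., hence $o(\delta_nb_n)$. The limit superior is therefore invariant, and it is infinite a.s. ∎

*Remark 2.* The extension in Proposition 7 cannot be omitted. Consider the Example with $r=1$, $\lambda_1=1$, on the $\sigma$-algebra generated by the products $\xi_i\xi'_j$ alone. There $\mathcal J_1$ is generated by the even functions of $\xi$, and $\mathcal J_2$ by the even functions of $\xi'$. So $E(f|\mathcal J)=0$, although $\Lambda(f)=1$. A corresponding phenomenon for the central limit theorem was found in [GLV].

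*Remark 3.* The constant can be estimated from one realization of the field. The proof of Proposition 7 shows that $|n|^{-1/2}\|X_ng_r\|_{op}\to\|\lambda^{(r)}\|_{op}$ in $L^2$ and that $\Lambda(f-g_r)\to0$. Hence $|n|^{-1/2}\|X_nf\|_{op}\to\Lambda(f)$ in $L^2$. For $d=2$ and any ergodic field of square integrable martingale differences, Theorem 1 thus reads
$$\limsup_{n\to\infty}\frac1{n\log\log n}\sum_{0\le i,j<n}f\circ T_{i,j}=\lim_{n\to\infty}\frac1n\big\|(f\circ T_{i,j})_{0\le i,j<n}\big\|_{op}\quad\text{a.s.},$$
with the limit on the right taken in $L^2$.
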